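\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rk}[lemma]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pro}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\title{Inseparable morphisms and deformations\\ of homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

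\begin{abstract}
Sotto recently proved that, in characteristic $p\geq 5$, a projective homogeneous variety $G/P$ whose stabilizer has width at least two and is not special has no lift to $W_2(k)$. We give a short proof which uses neither equivariant deformation theory nor group cohomology. A lift of $G/P$ forces a lift of the inseparable morphism $G/B\to G/P$, and a Taylor expansion along a projective line then gives $p=0$. The argument excludes lifts to every Artinian local ring in which $p\neq 0$.
\end{abstract}

\tableofcontents

\section{Introduction}

Ordinary flag varieties are defined over $\Z$ and are rigid \cite{Dem77}, so their deformations are unobstructed. In characteristic $p$, a reductive group has further projective homogeneous varieties, with non-reduced stabilizers. These stabilizers were classified by Wenzel \cite{Wen93}, and the varieties were studied by Haboush and Lauritzen \cite{HL93}. Some of them violate Kodaira vanishing \cite{HL93,LR97,Tot19}, which rules out a lift to $W_2(k)$ when the dimension is less than $p$ \cite{DI87}. Totaro's examples lie outside this range. Zdanowicz \cite{Zda18} used equivariant vector bundles to show that they lift to no ring in which $p\neq0$. Sotto \cite{Sot26} then obtained non-liftability to $W_2(k)$ for most non-reduced stabilizers, in all Dynkin types. Our purpose is to prove Sotto's theorem by an elementary argument.

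\begin{notation}
Throughout, $k$ is an algebraically closed field of characteristic $p\geq5$, and $G$ is a connected reductive group over $k$ with connected Dynkin diagram. Fix a maximal torus and a Borel subgroup $T\subset B$. The roots of $B$ are taken to be negative, and $S$ is the set of simple roots. We write $U_\alpha$ for the root subgroups and $H_r$ for the $r$-th Frobenius kernel of a group $H$, with $H_\infty=H$.

Let $P$ be a parabolic subgroup scheme, conjugated so as to contain $B$. Define $f\colon S\to\N\cup\{\infty\}$ by
\[ P\cap U_\alpha=(U_\alpha)_{f(\alpha)} . \]
The \emph{width} of $P$ is the number of distinct finite values of $f$. We call $P$ \emph{special} if
\[ I=\{\alpha\in S : f(\alpha)>\min f\} \]
has $|S|-1$ elements and is connected in the Dynkin diagram. These are the notions of \cite{Sot26}; see Remark~\ref{dictionary}.
\end{notation}

\begin{mainthm}
Let $P$ be a parabolic subgroup scheme of $G$, and let $X=G/P$.
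\begin{enumerate}
\item If the width of $P$ is $0$ or $1$, the deformations of $X$ are unobstructed.
\item Suppose that $P$ is not special and has width at least $2$. If $X$ lifts to an Artinian local ring $A$ with residue field $k$, then $p=0$ in $A$. In particular, $X$ has no lift to $W_2(k)$.
\end{enumerate}
\end{mainthm}

With $A=W_2(k)$, this is the main theorem of \cite{Sot26}. Allowing any $A$ also excludes formal lifts to ramified extensions of $W(k)$.

\paragraph{Strategy of proof.}
We study the natural morphism $\phi\colon G/B\to X$. After a normalization we have $\min f=0$, and in case (2) there is a simple root $\beta$ with $0<f(\beta)<\infty$. Put $q=p^{f(\beta)}$, and let $\omega$ be the relative cotangent bundle of the $\pro^1$-fibration of $G/B$ attached to $\beta$. There are three steps.
\begin{enumerate}
\item We have $H^1(G/B,\phi^*T_X)=0$. So if $X$ lifts, then $\phi$ lifts.
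\item We have $H^0(G/B,\phi^*T_X\otimes\omega^n)=0$ for $0<n<q$. So the Taylor expansion of the lifted morphism along the fibration has no terms of order $1,\dots,q-1$.
\item Along a fibre, one coordinate of $\phi$ is $t\mapsto t^q$. Together with (2), this forces $\binom{q}{q/p}=0$ in $A$, that is, $p=0$.
\end{enumerate}
Section~\ref{section criterion} turns these steps into a general criterion. Section~\ref{section tangent} proves the two vanishing statements by inspecting weights, and Section~\ref{section conclusion} concludes.

\paragraph{Relation with earlier work.}
The proof in \cite{Sot26} lifts the action of $G$ to a given deformation of $X$. For this it builds an obstruction theory for group scheme actions in derived algebraic geometry, proves an induction formula for non-reduced parabolic subgroups, and studies the $G$-modules $H^0(X,T_X)$ and $H^1(X,T_X)$ and their group cohomology. It then shows that $P$ does not lift as a subgroup scheme. None of these steps is needed here. Beyond textbook facts, we use only the classification of parabolic subgroup schemes and Demazure's theorem on ordinary flag varieties. Both are also inputs to \cite{Sot26}.

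Two ideas in Section~\ref{section tangent} come from \cite[\S3.2]{Sot26}: fibring $X$ smoothly over an ordinary flag variety, and controlling $H^0$ and $H^1$ by counting the simple roots in the support of a weight. We prove the forms of them that we need. The description of $X$ as an orbit in a product is from \cite{Lau96}. The principle that a lift of a variety may force an impossible lift of Frobenius appears in \cite{AZ17,Zda18}. Finally, step (2) is a higher-order version of the divided differential $d\widetilde F/p$ of \cite{DI87}, which underlies the results of \cite{BTLM97} on lifts of Frobenius on flag varieties.

\section{Lifts of inseparable morphisms: a criterion for non-liftability}\label{section criterion}

Let $(A,\m)$ be an Artinian local ring with residue field $k$. A \emph{lift} of a $k$-scheme $X$ to $A$ is a flat $A$-scheme $X_A$ with an isomorphism $X_A\otimes_Ak\simeq X$. A lift of a smooth scheme is smooth. We denote reduction to $k$ by dropping the subscript $A$.

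\begin{lemma}\label{devissage}
Let $Z_A$ and $X_A$ be smooth $A$-schemes.
\begin{enumerate}
\item If $E_A$ is a vector bundle on $Z_A$ and $H^0(Z,E)=0$, then $H^0(Z_A,E_A)=0$.
\item A morphism $\phi\colon Z\to X$ with $H^1(Z,\phi^*T_X)=0$ lifts to an $A$-morphism $Z_A\to X_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the filtration $\m^iE_A$ has graded pieces $E\otimes_k\m^i/\m^{i+1}$, by flatness. For (2), suppose that $\phi$ has been lifted to $A/\m^i$. Its extensions to $A/\m^{i+1}$ exist locally, since $X_A$ is smooth, and they form a torsor under $\phi^*T_X\otimes_k\m^i/\m^{i+1}$ \cite[III, \S5]{SGA1}. This torsor is trivial by hypothesis.
\end{proof}

\begin{prop}\label{criterion}
Let $\pi_A\colon Z_A\to V_A$ be a smooth separated morphism of relative dimension $1$ between smooth $A$-schemes, and put $\omega=\Omega^1_{Z/V}$. Let $\phi\colon Z\to X$ be a morphism to a smooth $k$-scheme, and let $q>1$ be a power of $p$. Assume that:
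\begin{enumerate}
\item $H^1(Z,\phi^*T_X)=0$;
\item $H^0(Z,\phi^*T_X\otimes\omega^n)=0$ for $0<n<q$;
\item for some $z\in Z(k)$ and some $u\in\cO_{X,\phi(z)}$, the restriction of $\phi^*u$ to the fibre of $\pi$ through $z$ vanishes at $z$ to order exactly $q$.
\end{enumerate}
If $X$ lifts to $A$, then $p=0$ in $A$.
\end{prop}

\begin{proof}
Let $X_A$ be a lift. By (1) and Lemma~\ref{devissage}, $\phi$ lifts to $\phi_A\colon Z_A\to X_A$. Let $\cI$ be the ideal of the diagonal in $Z_A\times_{V_A}Z_A$, and let $\Delta_n$ be the subscheme defined by $\cI^{n+1}$. The diagonal is a Cartier divisor with conormal bundle $\omega_A=\Omega^1_{Z_A/V_A}$, so $\cI^n/\cI^{n+1}\simeq\omega_A^n$.

We claim that $a=\phi_A\circ\mathrm{pr}_1$ and $b=\phi_A\circ\mathrm{pr}_2$ agree on $\Delta_{q-1}$. They agree on $\Delta_0$. Suppose that they agree on $\Delta_{n-1}$, where $0<n<q$. On $\Delta_n$, the difference $a^*-b^*$ then takes values in $\cI^n/\cI^{n+1}$. This module is killed by $\cI$, so $a^*-b^*$ is an $A$-derivation $\phi_A^{-1}\cO_{X_A}\to\omega_A^n$. In other words, it is an element of
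\[ H^0(Z_A,\phi_A^*T_{X_A/A}\otimes\omega_A^n). \]
This group is zero by (2) and Lemma~\ref{devissage}, and the claim follows by induction.

Now lift $z$ to $z_A\in Z_A(A)$. The fibre of $\pi_A$ over $\pi_A(z_A)$ is a smooth curve over $A$. Completing it along $z_A$ gives a morphism $c\colon\Spec A[[t]]\to Z_A$. Lift $u$ to $u_A\in\cO_{X_A,\phi(z)}$ and write
\[ h(t)=c^*\phi_A^*u_A=\sum_{i\geq0}h_it^i . \]
By (3), $h_q$ is a unit of $A$.

Put $R=A[[t]][\varepsilon]/(\varepsilon^q)$. The $R$-points $c(t)$ and $c(t+\varepsilon)$ of $Z_A$ have the same image in $V_A$ and agree modulo $\varepsilon$. Hence they form an $R$-point of $\Delta_{q-1}$, and the claim gives
\[ h(t+\varepsilon)=h(t)\quad\text{in }R. \]
Let $m=q/p$. Comparing the coefficients of $t^{q-m}\varepsilon^m$, we find
\[ 0=\binom qm h_q=p\binom{q-1}{m-1}h_q . \]
Finally $\binom{q-1}{m-1}\equiv\pm1\pmod p$, because $(1+x)^{q-1}=(1+x^q)/(1+x)$ in $\mathbb F_p[[x]]$. Thus $p=0$ in $A$.
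\end{proof}

\section{The tangent bundle of a homogeneous variety with non-reduced stabilizer}\label{section tangent}

We now establish conditions (1) and (2) of Proposition~\ref{criterion} for the morphism $G/B\to G/P$.

\subsection{Preliminaries: parabolic subgroups and flag varieties}

For $J\subset S$, let $P^J\supset B$ be the smooth parabolic subgroup whose Levi subgroup has simple roots $J$, and put $Q_\alpha=P^{S\setminus\{\alpha\}}$. The split form of $G$ over $\Z$ provides models of all the $G/P^J$. It also provides a Frobenius endomorphism $F$ of $G$ which preserves each $P^J$, raises elements of $T$ to the $p$-th power, and satisfies $F(x_\alpha(t))=x_\alpha(t^p)$ on the root subgroups. We have $G_rQ_\alpha=(F^r)^{-1}(Q_\alpha)$.

We use the following two classical results.

\begin{thm}[{\cite{Wen93,HL93}; see \cite[\S3.1]{Lau96} for this form}]\label{wenzel}
In characteristic $p\geq5$, a subgroup scheme $P\supset B$ with associated function $f$ is equal to
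\[ P_f=\bigcap_{f(\alpha)<\infty}G_{f(\alpha)}Q_\alpha . \]
\end{thm}

This is usually stated for simply connected semisimple groups. The reductive case is equivalent, since $P$ contains the centre of $G$.

\begin{thm}[{\cite[Th\'eor\`eme 2]{Dem77}}]\label{demazure}
If $Q$ is a smooth parabolic subgroup and $Y=G/Q$, then $H^1(Y,T_Y)=0$.
\end{thm}

\begin{rk}\label{dictionary}
In \cite{Sot26}, a parabolic subgroup of width $l$ is written $P=P^0_{r_0}\cdots P^l_{r_l}$, where $G=P^0\supsetneq\dots\supsetneq P^l$ are smooth parabolic subgroups and $r_0<\dots<r_l=\infty$. Given $\alpha\in S$, let $j$ be the last index with $U_\alpha\subset P^j$. Then $(U_\alpha)_{r_j}\subset P\subset G_{r_j}Q_\alpha$, so $f(\alpha)=r_j$. Thus the finite values of $f$ are $r_0,\dots,r_{l-1}$, and $P^1=P^I$. This matches the definitions given in the introduction.
\end{rk}

Consider the product
\[ \Pi=\prod_{f(\alpha)<\infty}G/Q_\alpha, \]
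and let $g\in G$ act on the factor indexed by $\alpha$ through $F^{f(\alpha)}(g)$. By Theorem~\ref{wenzel}, the scheme-theoretic stabilizer of the base point $x\in\Pi$ is $P$. Therefore
\begin{equation}\label{orbit}
X=G/P\simeq G\cdot x\subset\Pi,
\end{equation}
where the orbit has its reduced structure. Since $F$ is surjective, this subvariety of $\Pi$ does not change when a constant is added to $f$. Neither the width nor the set $I$ changes either. So, unless $X$ is a point, we may assume that
\begin{equation}\label{normalization}
\min f=0,\qquad\text{and hence}\qquad I=\{\alpha: f(\alpha)>0\}\neq S .
\end{equation}
We do so for the rest of this section.

Put $Z=G/B$. For a finite-dimensional $B$-module $M$, let $\cL(M)=G\times^BM$ be the associated vector bundle on $Z$. As $B$ is connected and solvable, $\cL(M)$ has a filtration whose factors are the line bundles $\cL(\lambda)$, with $\lambda$ running over the weights of $M$. For $\alpha\in S$, the projection
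\[ \pi_\alpha\colon Z\to G/P^{\{\alpha\}} \]
is a $\pro^1$-bundle with relative cotangent bundle $\cL(-\alpha)$. The degree of $\cL(\lambda)$ on its fibres is $\langle\lambda,\alpha^\vee\rangle$. For $\lambda\in\Z S$, we write $\supp\lambda$ for the set of simple roots having a non-zero coefficient in $\lambda$.

\subsection{A filtration of the pulled back tangent bundle}

The group $Q=P^I=\bigcap_{\alpha\notin I}Q_\alpha$ contains $P$. Put $Y=G/Q$, and let $\phi\colon Z\to X$ and $\psi\colon Z\to Y$ be the natural morphisms.

\begin{lemma}\label{filtration}
There is an exact sequence
\[ 0\to E\to\phi^*T_X\to\psi^*T_Y\to0 \]
in which $E$ is filtered by line bundles $\cL(p^{f(\alpha)}\gamma)$, where $\gamma$ is a positive root, $\alpha\in\supp\gamma\subset I$ and $f(\alpha)<\infty$.
\end{lemma}

\begin{proof}
The morphism $X\to Y$ is smooth, with fibre $Q/P$. This gives the sequence, with $E=\cL(T_x(Q/P))$. By \eqref{orbit}, $Q/P$ embeds in
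\[ \prod_{f(\alpha)<\infty}Q/(Q\cap Q_\alpha)\subset\Pi . \]
For the usual action of $T$, the weights of the tangent space to $Q/(Q\cap Q_\alpha)=P^I/P^{I\setminus\{\alpha\}}$ at the base point are the positive roots $\gamma$ with $\alpha\in\supp\gamma\subset I$. Acting through $F^{f(\alpha)}$ multiplies them by $p^{f(\alpha)}$.
\end{proof}

\subsection{Interlude: weights with small support}

\begin{lemma}\label{support}
Let $\lambda\in\Z S$ be non-zero.
\begin{enumerate}
\item If $\supp\lambda\neq S$, then $H^0(Z,\cL(\lambda))=0$.
\item If $\lambda\in\N S$ and $|\supp\lambda|\leq|S|-2$, then $H^1(Z,\cL(\lambda))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to find $\alpha\in S$ with $\langle\lambda,\alpha^\vee\rangle<0$, for then $\cL(\lambda)$ has negative degree on every fibre of $\pi_\alpha$. If $\lambda\in\N S$, take $\alpha$ outside $\supp\lambda$ and adjacent to it. Such a root exists because the Dynkin diagram is connected. Otherwise write $\lambda=\lambda_+-\lambda_-$, where $\lambda_\pm\in\N S$ have disjoint supports and $\lambda_-\neq0$. For an invariant inner product, we have $(\lambda,\lambda_-)\leq-(\lambda_-,\lambda_-)<0$. So some $\alpha\in\supp\lambda_-$ works.

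(2) As above, choose $\alpha\notin\supp\lambda$ with $\langle\lambda,\alpha^\vee\rangle=-d<0$. Then $\pi_{\alpha*}\cL(\lambda)=0$, and the Leray spectral sequence gives
\[ H^1(Z,\cL(\lambda))\simeq H^0(G/P^{\{\alpha\}},R^1\pi_{\alpha*}\cL(\lambda))\simeq H^0(Z,\cL(M)), \]
where $M=H^1(P^{\{\alpha\}}/B,\cL(\lambda))$. This is $H^1(\pro^1,\cO(-d))$, and its weights are the $\lambda+j\alpha$ with $0<j<d$ \cite[II.5.2]{Jan03}. Each of them has support $\supp\lambda\cup\{\alpha\}\neq S$. We conclude by (1).
\end{proof}

\subsection{Cohomology of the pulled back tangent bundle}

\begin{prop}\label{vanishing}
Under the normalization \eqref{normalization}, the following hold.
\begin{enumerate}
\item If $P$ is not special, then $H^1(Z,\phi^*T_X)=0$.
\item If $\beta\in S$ satisfies $0<f(\beta)<\infty$, then $H^0(Z,\phi^*T_X\otimes\cL(-n\beta))=0$ for $0<n<p^{f(\beta)}$.
\end{enumerate}
\end{prop}

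\begin{proof}
By Lemma~\ref{filtration}, it suffices to prove both statements with $\phi^*T_X$ replaced by $\psi^*T_Y$, and by each factor $\cL(p^{f(\alpha)}\gamma)$ of $E$.

(1) The morphism $\psi$ is locally trivial with fibre the flag variety $Q/B$, so $R\psi_*\cO_Z=\cO_Y$ \cite[II.4.5--4.6]{Jan03}. Hence $H^1(Z,\psi^*T_Y)=H^1(Y,T_Y)=0$ by Theorem~\ref{demazure}.

The support of the root $\gamma$ is connected and contained in $I\neq S$. If it had $|S|-1$ elements, it would equal $I$, and $P$ would be special. So $|\supp\gamma|\leq|S|-2$, and Lemma~\ref{support}(2) applies to $p^{f(\alpha)}\gamma$.

(2) Since $\beta\in I$, the morphism $\psi$ contracts the fibres of $\pi_\beta$. On each of them, $\psi^*T_Y\otimes\cL(-n\beta)$ is a sum of copies of $\cO(-2n)$. So this bundle has no non-zero section.

The weight $p^{f(\alpha)}\gamma-n\beta$ has support in $I\neq S$. If it were zero, we would have $\gamma=\beta$, hence $\alpha=\beta$ and $n=p^{f(\beta)}$, which is excluded. So Lemma~\ref{support}(1) applies to it.
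\end{proof}

\section{Deformations of the varieties \texorpdfstring{$G/P$}{G/P}}\label{section conclusion}

\begin{proof}[Proof of the Main Theorem]
In width $0$, the variety $X$ is a point. In the other cases we may assume \eqref{normalization}.

(1) In width $1$, the function $f$ takes no values other than $0$ and $\infty$, so $P=P^I$ is smooth. Then $H^1(X,T_X)=0$ by Theorem~\ref{demazure}, so any two lifts of $X$ to an Artinian local ring $A$ are isomorphic. Every lift is therefore the base change of the model of $G/P^I$ over $\Z$, and it extends along any surjection $A'\to A$.

(2) In width at least $2$, there is a simple root $\beta$ with $0<f(\beta)<\infty$. Put $q=p^{f(\beta)}$. The $\pro^1$-bundle $\pi_\beta\colon Z\to G/P^{\{\beta\}}$ is defined over $\Z$, so it lifts to $A$. We apply Proposition~\ref{criterion} to this lift and to $\phi\colon Z\to X$. Here $\omega=\cL(-\beta)$, so conditions (1) and (2) hold by Proposition~\ref{vanishing}.

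For condition (3), let $z$ be the base point of $Z$. The map $t\mapsto x_\beta(t)B$ is a chart at $z$ on the fibre of $\pi_\beta$. Under \eqref{orbit}, the component of $\phi(x_\beta(t)B)$ in $G/Q_\beta$ is $x_\beta(t^q)Q_\beta$. Since $U_\beta\cap Q_\beta$ is trivial, $s\mapsto x_\beta(s)Q_\beta$ is an immersion. So the coordinate $s$ extends to a function near the base point of $G/Q_\beta$. Let $u$ be the pullback of this function to $X$. Then $\phi^*u$ restricts to $t^q$ on the fibre, which is condition (3).

Hence a lift of $X$ to $A$ can exist only if $p=0$ in $A$.
\end{proof}

\begin{rk}
The hypothesis that $P$ is not special enters only in Proposition~\ref{vanishing}(1), and it cannot simply be dropped. Take $G=\mathrm{SL}_{n+1}$ with $n\geq2$, and let $f(\alpha_1)=0$, $f(\alpha_n)=r\geq1$ and $f=\infty$ on the other simple roots. Then $P_f$ is special of width $2$, and $X$ is the hypersurface
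\[ x_0^{p^r}y_0+\dots+x_n^{p^r}y_n=0 \]
in $\pro^n\times\pro^n$. As Lauritzen observes \cite[\S2]{Lau96}, it lifts to a flat $\Z$-scheme: one takes the same equation. So the conjecture at the end of \cite{Sot26}, which predicts non-liftability for all special stabilizers of width at least $2$, fails as stated.
\end{rk}

\end{document}
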